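\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gr}{\mathcal{G}_q}
\newcommand{\Cvs}{\mathcal{C}}
\newcommand{\Rvs}{\mathcal{R}}
\newcommand{\Uvs}{\mathcal{U}}
\newcommand{\Vvs}{\mathcal{V}}
\newcommand{\Bvs}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\Nm}{N}

\begin{document}
\title{Decoding Cyclic Orbit Codes of Every Length\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
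\maketitle

\begin{abstract}
A Singer orbit of $k$-dimensional subspaces of $\F_{q^n}$ is called optimal if it has $(q^n-1)/(q-1)$ elements and minimum distance $2k-2$. For every $n\ge 8k-2$ ($n\ge 12k-2$ if $q=2$), prime or not, we construct an optimal orbit and decode it up to half its minimum distance in deterministic polynomial time. The same method gives asymptotically good, efficiently decodable cyclic subspace codes of every length. For even length and $q\ge3$ we obtain such codes, for all distances, with size within a factor $8q$ of the Singleton bound. In contrast, testing an arbitrary orbit for optimality is coNP-complete, and finding a nearest codeword is NP-hard.
\end{abstract}

\section{Introduction and related work}

In random network coding a message is a subspace of $\F_q^n$, and the network may both remove dimensions from it and add dimensions to it. K\"otter and Kschischang \cite{KK} introduced this model together with a family of codes that is nearly as large as possible and can be decoded in polynomial time.

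Cyclic subspace codes \cite{EV,KoKu} are unions of orbits of the Singer group $\F_{q^n}^*$. Trautmann, Manganiello, Braun and Rosenthal \cite{TMBR} studied single orbits, with the aim of using the group as linearity is used for block codes. Their decoder takes $\mathcal O(q^{k+k'}(n^2+(k+k')^2n))$ operations for a received space of dimension $k'$. A refined version is still exponential in the number of errors.

Later work concentrated on constructions. Roth, Raviv and Tamo \cite{RRT} gave optimal orbits whenever $\F_{q^n}$ has a suitable subfield. For prime $n$ they proved existence for $k\le(n-2)/4$, while their explicit constructions need $n$ to be at least quadratic in $k$. Castello and Santonastaso \cite{CS} obtained asymptotically optimal unions of orbits of distance $2k-2$ for infinitely many integer ratios $n/k$.

Efficient decoders are known for spread codes \cite{GMR,FLP} and for $k=3$ \cite{EKW}. Ben-Sasson, Etzion, Gabizon and Raviv \cite{BEGR} listed large cyclic codes and their decoding as the main open problems. In 2026, Franch, Li and Piccirillo \cite{FLP} still named decoding beyond spread codes as a task for future work. To our knowledge, no polynomial-time decoder was known for a family of optimal orbits with growing $k$.

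In this paper we prove the following. Every decoder is deterministic, runs in polynomial time, and corrects all combinations of errors and erasures below half the stated distance.
\begin{enumerate}
\item For every $n\ge8k-2$, or $n\ge 12k-2$ if $q=2$, there is an explicit decodable optimal orbit. There are also asymptotically good decodable cyclic codes of every length (Theorem~\ref{thm:main}).
\item Let $n$ be even, $k\le n/4$ or $k=n/2$, and $2\le t\le k$, with $t$ odd if $q=2$. There is a decodable cyclic code of distance at least $2(k-t+1)$ with at least $q^{t(n-k)}/(2q)$ words (Theorem~\ref{thm:even}). No code of this distance, cyclic or not, has $4q^{t(n-k)}$ words \cite{KK}.
\item For arbitrary orbits, both algorithmic problems treated in \cite{TMBR}, minimum distance and nearest codeword, are NP-hard (Theorem~\ref{thm:hard}).
\end{enumerate}

The main difficulty is the first item. A field of prime degree has no subfield over which one could interpolate. We use codewords spanned by polynomials of low degree, multiplied by an unknown field element. A submodular minimization discards enough errors for the rest of the received space to lift to a polynomial ring, while the correct vectors keep their majority. Reducing this lift modulo a second polynomial leads to a field that does have a large subfield.

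Several ingredients come from elsewhere. Products of subspaces are a standard tool for decoding LRPC codes \cite{LRPC} and spread codes \cite{FLP}. The minimization rests on the noncommutative rank algorithm of Ivanyos, Qiao and Subrahmanyam \cite{IQS}. Its use for Harder--Narasimhan filtrations is known \cite{Cheng}, as is the link between semistability and subspace recovery \cite{CK}. Our even-length codes use the norm argument of Gow and Quinlan \cite{GQ} in the manner of Sheekey \cite{She}, and nesting as in \cite{CS}. Evaluating polynomials of degree below $n/2$ to preserve products appears in \cite{RRT}.

Section~\ref{sec:bg} fixes notation and tools. Section~\ref{sec:card} constructs the codes of even length and Section~\ref{sec:sub} decodes them. Section~\ref{sec:all} treats arbitrary length, and Section~\ref{sec:hard} proves the hardness results. We close with open questions.

\section{Background}\label{sec:bg}

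\subsection{Cyclic codes and decoding}

Let $\Gr(k,n)$ be the set of $k$-dimensional $\F_q$-subspaces of $\F_{q^n}$, with distance $d(\Uvs,\Vvs)=\dim\Uvs+\dim\Vvs-2\dim(\Uvs\cap\Vvs)$. A code is \emph{cyclic} if it is closed under multiplication by $\F_{q^n}^*$. An orbit has \emph{full length} if its stabilizer is $\F_q^*$. The orbit of $\Uvs$ is optimal if and only if $\Uvs$ is a \emph{Sidon space}, i.e., $ab=cd$ for nonzero $a,b,c,d\in\Uvs$ implies $\{a\F_q,b\F_q\}=\{c\F_q,d\F_q\}$ \cite[Lemma 34]{RRT}.

Define the \emph{margin} of a received space $\Rvs$ by
\[
\mu(\Rvs,\Vvs):=2\dim(\Rvs\cap\Vvs)-\dim\Rvs=\dim\Vvs-d(\Rvs,\Vvs).
\]
For a code of distance $2(k-t+1)$, the space $\Rvs$ is closer than half this distance to $\Vvs$ exactly when $\mu(\Rvs,\Vvs)\ge t$. The margin does not decrease if we enlarge $\Vvs$, or if we shrink $\Rvs$ without changing $\Rvs\cap\Vvs$. If a linear map $\pi$ on $\Rvs$ sends $\Rvs\cap\Vvs$ injectively into $\Vvs'$, then $\mu(\pi(\Rvs),\Vvs')\ge\mu(\Rvs,\Vvs)$.

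\begin{defi}
A cyclic code, with a fixed transversal of its orbits, is \emph{$t$-decodable} if the following hold.
\begin{enumerate}
\item All orbits have full length.
\item Distinct codewords meet in dimension less than $t$.
\item Given $\Rvs$ with margin at least $t$ for some codeword, a deterministic polynomial-time algorithm finds $\alpha$ and $\Vvs$ in the transversal such that this codeword is $\alpha\Vvs$.
\end{enumerate}
\end{defi}

Throughout, $q$ is fixed and running times are measured in $n$. In deterministic polynomial time one can construct finite fields \cite{Sh90}, find roots of polynomials \cite{Ber}, and list a set containing a primitive element \cite{Sh92}. We need two further results.

\begin{thm}[\cite{KK}]\label{thm:KK}
For $1\le t\le k\le m/2$ there is a code $\mathcal K\subseteq\Gr(k,m)$ of size $q^{t(m-k)}$ and distance $2(k-t+1)$, with a polynomial-time decoder for margin at least $t$.
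\end{thm}

\begin{thm}[\cite{IQS}]\label{thm:IQS}
Given a basis of a space $\mathcal A$ of linear maps $A\to B$ over $\F_q$, one can find $Y\le A$ maximizing $\dim Y-\dim\mathcal AY$ in deterministic polynomial time.
\end{thm}

Rectangular matrices are padded with zeros. If the algorithm is run over an extension field, one returns the sum of the Galois conjugates of its output. This sum is defined over $\F_q$, and it is optimal because optimal subspaces are closed under sums.

\subsection{Linearized operators}

Let $E=\F_Q$ with $Q=q^m$. Write $\Nm$ for the norm from $E$ to $\F_q$ and $E^1$ for its kernel. The ring $S=E[\sigma]$ with $\sigma c=c^q\sigma$ is left and right Euclidean \cite{Ore}. It acts on $E$ by $\sigma(z)=z^q$, and a nonzero element of degree $j$ has a kernel of dimension at most $j$. For $U\le E$ there is a monic $\Lambda_U\in S$ of degree $\dim U$ with kernel $U$. It is a product of factors $\sigma-z^{q-1}$, so its constant coefficient has norm $\pm1$.

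Let $F$ be an $E$-vector space of dimension $r$. An \emph{operator} is a formal sum $h=\sum_i\sigma^i\ell_i$ with $\ell_i\in\Hom_E(F,E)$. It acts by $h(y)=\sum_i\ell_i(y)^{q^i}$. The operators form a free left $S$-module $\MM$ of rank $r$, with $c\,\sigma^i\ell=\sigma^i(c^{q^{-i}}\ell)$. Put $\tp h=\ell_{\deg h}$ and $\bt h=\ell_0$.

Every $\F_q$-linear map $F\to E$ is induced by an operator. Hence the annihilator of an $\F_q$-subspace $\Rvs\le F$ satisfies
\begin{equation}\label{eq:ann}
\MM/\Ann\Rvs\cong\Hom_{\F_q}(\Rvs,E),
\end{equation}
and has $E$-codimension $\dim\Rvs$.

A basis $\rho_1,\rho_2,\dots$ of a submodule is \emph{reduced} if the $\tp\rho_i$ are independent over $E$. A dependence among the tops allows one to lower the degree of a generator, so repeated cancellation produces a reduced basis. For a reduced basis,
\begin{equation}\label{eq:deg}
\deg\sum_i\Lambda_i\rho_i=\max_i\,(\deg\Lambda_i+\deg\rho_i).
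\end{equation}
If it has $r$ elements, the operators $\sigma^j\tp\rho_i$ with $j<\deg\rho_i$ form a basis of the quotient, so the codimension is $\sum_i\deg\rho_i$. In particular $\Ann\Rvs$ is generated in degrees at most $\dim\Rvs$, and a reduced basis can be found by linear algebra.

Now let $r=2$. Call $h\neq0$ \emph{primitive} if it is not of the form $\Lambda h'$ with $\deg\Lambda\ge1$. The Euclidean algorithm on the two coordinates of any $h\ne0$ computes a factorization $h=\Lambda h_0$ with $h_0$ primitive; we call $h_0$ its \emph{primitive part}. The elementary operations of this algorithm complete $h_0$ to a basis $(h_0,h_1)$ of $\MM$ that maps $F$ bijectively to $E^2$. Thus a primitive $h$ has $\dim\ker h=m$, and
\begin{equation}\label{eq:prim}
\Lambda h=\Lambda'h'\ne0\quad\Longrightarrow\quad h'\in Sh.
\end{equation}

We write $v^{[i]}$ for the entrywise $q^i$-th power of a vector or matrix.

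\begin{lem}\label{lem:norm}
Let $r=2$ and $\dim\Rvs=2d>0$. Suppose $\rho_1,\rho_2\in\Ann\Rvs$ have degree $d$ and independent tops. Let $T,B:F\to E^2$ be given by their tops and their bottoms. Then $\Nm(\det BT^{-1})=1$.
\end{lem}

\begin{proof}
Comparing codimensions shows that $\rho_1,\rho_2$ generate $\Ann\Rvs$. For $y\in\Rvs$ put
\[
z(y)=(T(y),T(y)^{[1]},\dots,T(y)^{[d-1]})\in E^{2d}.
\]
The equations $\rho_1(y)=\rho_2(y)=0$ give $z(y)^{[1]}=Cz(y)$ for a block companion matrix $C$. Its blocks have even size, so $\det C=\det BT^{-1}$. Let $Z$ have the columns $z(y)$, where $y$ runs through a basis of $\Rvs$. Its rows are the images under \eqref{eq:ann} of a basis of $\MM/\Ann\Rvs$, so $Z$ is invertible. Hence $\det C=(\det Z)^{q-1}$, which has norm $1$.
\end{proof}

\section{Cardinality and Minimum Distance for Even Length}\label{sec:card}

Let $F=\F_{q^{2m}}$, $2\le t\le m$ and $a=\lfloor t/2\rfloor$. If $t$ is even, assume $q\ge3$ and fix $\eta\in F\setminus E$ with $\Nm(\Nm_{F/E}\eta)\ne1$; any primitive element will do. For $\alpha\in F$, the notation $\ell\circ\alpha$ means $y\mapsto\ell(\alpha y)$.

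\begin{defi}
Let $\mathcal H_t$ be the set of primitive operators $h=\sum_{i=0}^a\sigma^i\ell_i$ with $\ell_0,\ell_1,\ell_a\ne0$ that, if $t$ is even, also satisfy
\begin{equation}\label{eq:twist}
\ell_a\in E^1\cdot(\ell_0\circ\eta).
\end{equation}
Put $\Bvs_t=\{\ker h\mid h\in\mathcal H_t\}\subseteq\Gr(m,2m)$.
\end{defi}

The set $\mathcal H_t$ is closed under $h\mapsto ch$ for $c\in E^*$ and under $h\mapsto h\circ\alpha$ for $\alpha\in F^*$. Thus $\Bvs_t$ is cyclic.

\begin{prop}\label{prop:dist}
If $h,h'\in\mathcal H_t$ are not proportional over $E$, then $\dim(\ker h\cap\ker h')<t$.
\end{prop}

\begin{proof}
By \eqref{eq:prim}, the module $Sh+Sh'$ has rank two. Its codimension is at most $2a$, and is smaller if the two tops are dependent. By \eqref{eq:ann}, the same bounds hold for the dimension of the intersection. This settles odd $t$.

Suppose $t=2a$ and the dimension is $2a$. Then Lemma~\ref{lem:norm} applies to $h,h'$. By \eqref{eq:twist}, $T=\mathrm{diag}(\varepsilon,\varepsilon')\,B\circ\eta$ with $\varepsilon,\varepsilon'\in E^1$. So $\det TB^{-1}=\varepsilon\varepsilon'\Nm_{F/E}\eta$ has norm different from $1$, a contradiction.
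\end{proof}

\begin{prop}\label{prop:count}
We have $|\Bvs_t|\ge Q^t/(2q)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:dist}, $|\Bvs_t|=|\mathcal H_t|/(Q-1)$.

Let $t=2a+1$, so that $Q\ge8$. There are $T_j=(Q^2-1)Q^{2j}$ operators of degree $j$. Of those of degree $a$, at most $\sum_{j\ge1}Q^jT_{a-j}<T_a/(Q-1)$ have a monic left factor of positive degree. At most $2T_a/Q^2$ have $\ell_0=0$ or $\ell_1=0$. Hence $|\mathcal H_t|\ge T_a/2$ and $|\Bvs_t|\ge Q^t/2$.

Let $t=2a$, so that $Q\ge q^2\ge9$. Let $N_j$ count the operators of degree $j$ with $\tp h\in E^*\cdot(\bt h\circ\eta)$. Then $N_0=0$ because $\eta\notin E$, and $N_j=(Q^2-1)(Q-1)Q^{2j-2}$ for $j\ge1$. Exactly $N_a/(q-1)$ operators of degree $a$ satisfy \eqref{eq:twist}. If one of them is $\Lambda h'$ with $\deg\Lambda=j$, then $h'$ is counted by $N_{a-j}$. So fewer than $N_a/(Q-1)$ are not primitive, a fraction of at most $1/(q+1)\le1/4$. A fraction of at most $Q^{-2}$ have $\ell_1=0$. Therefore
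\[
|\Bvs_t|\ge\frac23\cdot\frac{(Q^2-1)Q^{2a-2}}{q-1}\ge\frac{Q^t}{2q}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:canon}
All orbits in $\Bvs_t$ have full length. There is a transversal for which, given $h\in\mathcal H_t$, one can write $\ker h=\alpha\Vvs$ with $\Vvs$ in the transversal in polynomial time.
\end{lem}

\begin{proof}
If $h\circ\alpha=ch$, the constant terms give $\alpha=c$. The terms of degree one then give $c\in\F_q$.

Fix a functional $\lambda\ne0$ and write $\ell_i=\lambda\circ\beta_i$. Use the action of $F^*$ to make $\beta_0=1$. The remaining freedom replaces $\beta_i$ by $c^{q^{-i}-1}\beta_i$ with $c\in E^*$. Fix an $E$-basis of $F$ and one element of $E^*$ of each norm; powers of a primitive element provide these. Require the first nonzero coordinate of $\beta_1$ to be one of the fixed elements. By Hilbert's Theorem 90 this determines $c$ up to $\F_q^*$, and $c$ is the solution of an $\F_q$-linear equation.
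\end{proof}

For $t=2$ the code is a single optimal orbit, of the kind found in \cite[Construction 15]{RRT}.

\section{Decoding over a Subfield}\label{sec:sub}

\begin{lem}\label{lem:odd}
Let $\dim_EF=2$ and let $h$ be primitive of degree $a\ge0$. Let $\rho_1,\rho_2$ be a reduced basis of $\Ann\Rvs$, with degrees $d_1\le d_2$. Suppose $\mu(\Rvs,\ker h)\ge2a$ and put $h^*=\Lambda_{h(\Rvs)}h$. Then one of the following holds.
\begin{enumerate}
\item Up to a scalar, $h$ is the primitive part of $\rho_1$.
\item The margin equals $2a$, $d_1=d_2=\deg h^*$, and $h^*\in E\rho_1+E\rho_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau=\dim h(\Rvs)$. Then $h^*\in\Ann\Rvs$ has degree $\tau+a$, and
\[
d_1+d_2=\dim\Rvs=2\tau+\mu(\Rvs,\ker h)\ge2(\tau+a).
\]
If $d_2>\tau+a$, then $h^*\in S\rho_1$ by \eqref{eq:deg}, and \eqref{eq:prim} gives the first case. Otherwise equality holds throughout, and \eqref{eq:deg} gives the second case.
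\end{proof}

With $a=0$ we recover the known decodability of spreads \cite{GMR}.

\begin{co}\label{co:line}
Let $K$ be a finite extension of $\F_q$. If an $\F_q$-subspace of $K^2$ has positive margin for a $K$-line, this line can be found in polynomial time.
\end{co}

\begin{prop}\label{prop:block}
The code $\Bvs_t$ is $t$-decodable.
\end{prop}

\begin{proof}
Let $\mu(\Rvs,\ker h)\ge t$ with $h\in\mathcal H_t$. By Lemma~\ref{lem:canon} it suffices to produce a short list containing a scalar multiple of $h$, since membership and margin can be tested. The first candidate is the primitive part of $\rho_1$. It remains to treat the second case of Lemma~\ref{lem:odd}, where $t=2a$ and $d_1=d_2=:d$.

Write $h^*=c_1\rho_1+c_2\rho_2$ and $c=(c_1,c_2)$. With $T,B$ as in Lemma~\ref{lem:norm}, we have $\tp h^*=c^{[-d]}T$ and $\bt h^*=cB$. Also $\tp h^*=\tp h$, and $\bt h^*$ is $\bt h$ times an element of norm $\pm1$. So \eqref{eq:twist} gives
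\[
c^{[-d]}=\zeta\,cM,\qquad M:=B\circ\eta\circ T^{-1},\quad\Nm(\zeta)=\pm1.
\]
By Lemma~\ref{lem:norm}, $M$ is invertible and $\Nm(\det M)\ne1$.

Let $E_0$ be the fixed field of $\sigma^d$ and $e=[E:E_0]$. The map $\Phi(v)=(vM)^{[d]}$ is known to the decoder. Its power $\Phi^e$ is $E$-linear, with determinant $\Nm_{E/E_0}(\det M)$, and
\[
\Phi^e(c)=\Nm_{E/E_0}(\zeta)^{-1}c.
\]
If $\Phi^e$ were scalar, we would get $\Nm(\det M)=\Nm(\zeta)^{-2}=1$. So $\Phi^e$ has at most two eigenlines, and one of them contains $c$. We find them by solving a quadratic equation, and add the primitive parts of the corresponding combinations of $\rho_1,\rho_2$ to the list.
\end{proof}

\begin{thm}\label{thm:even}
Let $n$ be even and $2\le t\le k$, with $k=n/2$ or $k\le n/4$. Assume that $q\ge3$ or that $t$ is odd. There is an explicit $t$-decodable cyclic code in $\Gr(k,n)$ of size at least $q^{t(n-k)}/(2q)$.
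\end{thm}

\begin{proof}
Put $m=n/2$. For $k=m$ take $\Bvs_t$. Otherwise, use the echelon basis of each representative $\Vvs$ of $\Bvs_t$ to define an isomorphism $\iota_\Vvs:\F_q^m\to\Vvs$. Take all spaces $\alpha\,\iota_\Vvs(K)$ with $\alpha\in F^*$ and $K$ in the code $\mathcal K$ of Theorem~\ref{thm:KK}.

The space $\alpha\Vvs$ determines $\Vvs$ and $\alpha\F_q^*$, so each member of $\Bvs_t$ contains exactly one of these copies of $\mathcal K$. Since $k\ge t$, each codeword lies in a unique member of $\Bvs_t$. Thus the orbits have full length, distinct codewords meet in dimension less than $t$, and the size is $|\Bvs_t|\,q^{t(m-k)}$.

If $\Rvs$ has margin at least $t$ for $\alpha\iota_\Vvs(K)$, it has margin at least $t$ for $\alpha\Vvs$. Find $\alpha$ and $\Vvs$ by Proposition~\ref{prop:block}. Then decode $\iota_\Vvs^{-1}(\alpha^{-1}\Rvs\cap\Vvs)$ in $\mathcal K$.
\end{proof}

The restriction for $q=2$ cannot simply be dropped, since $\Gr(4,8)$ then contains no optimal orbit (see \cite{CGPZ}). For binary optimal orbits we use a cubic extension. Let $k\ge3$, $E=\F_{q^k}$, $F=\F_{q^{3k}}$ and $\gamma\in F\setminus E$. By \cite[Theorem 12]{RRT},
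\[
\Uvs=\{z+\gamma z^q\mid z\in E\}
\]
is a Sidon space for every $q$.

\begin{prop}\label{prop:cubic}
The orbit of $\Uvs$ is $2$-decodable.
\end{prop}

\begin{proof}
Let $\mu(\Rvs,\alpha\Uvs)\ge2$. Put $u=\dim(\Rvs\cap\alpha\Uvs)$, $\tau=\dim\Rvs-u$ and $D=\lfloor\dim\Rvs/2\rfloor-1$. Then $\tau\le D\le u-2$. For $\rho=\sum\sigma^i\ell_i$ and $\beta\in F$ define
\[
\rho[\beta]=\sum_i\sigma^i\bigl(\ell_i(\beta)+\ell_i(\beta\gamma)\sigma\bigr)\in S.
\]
This element acts as $z\mapsto\rho(\beta(z+\gamma z^q))$. Consider the $\F_q$-linear conditions on $\beta$ that $\rho[\beta]=0$ for all $\rho\in\Ann\Rvs$ of degree at most $D$.

The element $\alpha$ is a solution, because $\rho[\alpha]$ has degree less than $u$ and vanishes on a space of dimension $u$. Conversely, let $\ell$ be a functional with kernel $\alpha(E+E\gamma)$. The operator $\Lambda_{\ell(\Rvs)}\ell$ annihilates $\Rvs$ and has degree at most $\tau$. As $S$ is a domain, every solution has $\ell(\beta)=\ell(\beta\gamma)=0$. This forces $\beta\in\alpha E$.

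Compute a nonzero solution $\beta$. Then
\[
\beta^{-1}\alpha\Uvs=\{y_1+\gamma y_2\mid y_1,y_2\in E,\ y_2=\theta y_1^q\}
\]
for some $\theta\in E^*$. Map $\beta^{-1}\Rvs\cap(E+E\gamma)$ to $E^2$ by $y_1+\gamma y_2\mapsto(y_1^q,y_2)$. Corollary~\ref{co:line} finds $\theta$, and hence $\alpha\Uvs$. Finally, the linear conditions $\alpha'\Uvs\subseteq\alpha\Uvs$ on $\alpha'$ determine $\alpha\F_q$.
\end{proof}

\section{Decoding Cyclic Codes of Arbitrary Length}\label{sec:all}

Let $L=\F_q(\xi)$ have degree $n$, and let $F=\F_q[x]/(P)$ with $P$ irreducible of degree $s\le n$. Let $\PP_s$ be the space of polynomials of degree less than $s$. We identify $\PP_s$ with a subspace of $L$ through $x\mapsto\xi$. Reduction $v\mapsto\bar v$ modulo $P$ is a linear bijection $\PP_s\to F$, and we write $\tilde\Vvs\le\PP_s$ for the preimage of $\Vvs\le F$.

\subsection{The lifted code}

Let $\mathcal D$ be a cyclic code in $F$ with transversal $\mathcal T$. Define
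\[
\Cvs=\{\alpha\tilde\Vvs\mid\alpha\in L^*,\ \Vvs\in\mathcal T\}.
\]

\begin{prop}\label{prop:lift}
Let $n\ge2s-1$ and $2\le t\le k$. Suppose the orbits of $\mathcal D$ have full length and distinct words of $\mathcal D$ meet in dimension less than $t$. Then the same holds for $\Cvs$, and $|\Cvs|=|\mathcal T|(q^n-1)/(q-1)$.
\end{prop}

\begin{proof}
Suppose $v_i=\alpha v_i'$ for independent $v_1,\dots,v_t\in\tilde\Vvs$ and $v_i'\in\tilde\Vvs'$. The identities $v_iv_1'=v_1v_i'$ have degree at most $2s-2<n$, so they hold in $\F_q[x]$. Reducing them gives $\bar v_i=\beta\bar v_i'$ with $\beta=\bar v_1/\bar v_1'$. Hence $\Vvs=\beta\Vvs'$, which forces $\Vvs=\Vvs'$ and $\beta\in\F_q^*$. Then $v_1=\beta v_1'$, so $\alpha=\beta$.
\end{proof}

\subsection{Keeping the majority}

For $Y\le L$ let $Y\PP_s$ be the span of all products, and put $\varphi(Y)=\dim Y\PP_s$. This function is monotone and submodular:
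\[
\varphi(Y+Y')+\varphi(Y\cap Y')\le\varphi(Y)+\varphi(Y').
\]
Given $\Rvs$, build a chain $0=Y_0<Y_1<\dots<Y_N=\Rvs$ as follows. Among all $Y$ with $Y_{i-1}<Y\le\Rvs$, let $Y_i$ minimize
\[
\frac{\varphi(Y)-\varphi(Y_{i-1})}{\dim Y-\dim Y_{i-1}},
\]
and call the minimum $\theta_i$. We have $\theta_1>0$. Also $\theta_i\le\theta_{i+1}$, because $Y_{i+1}$ competes at step $i$ with a weighted mean of $\theta_i$ and $\theta_{i+1}$.

\begin{lem}\label{lem:chain}
Such a chain can be computed in polynomial time.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the space of maps from $A=\Rvs/Y_{i-1}$ to $L/Y_{i-1}\PP_s$ given by multiplication with elements of $\PP_s$. We must minimize $\dim\mathcal AY/\dim Y$ over $0\ne Y\le A$.

For $1\le p,p'\le n$, apply Theorem~\ref{thm:IQS} to $\mathcal A\otimes\Hom(\F_q^p,\F_q^{p'})$. Given $A'\le A\otimes\F_q^p$, let $Y$ be minimal with $A'\le Y\otimes\F_q^p$. The image of $A'$ is $\mathcal AY\otimes\F_q^{p'}$. So the algorithm yields a $Y$ maximizing $p\dim Y-p'\dim\mathcal AY$. This is a subspace of ratio less than $p/p'$ whenever one exists.

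Start with $Y=A$, and improve the ratio in this way until it is zero or cannot be lowered. The ratio takes at most $n(n+1)$ values.
\end{proof}

No single rule for where to cut the chain is needed. The next lemma shows that one of its members is good, wherever the errors lie.

\begin{lem}\label{lem:majority}
Let $G\le\Rvs$ with $\mu(\Rvs,G)\ge t\ge1$. Then some $j$ satisfies
\[
\mu(Y_j,G)\ge t\quad\text{and}\quad\varphi(Y_j)<2\varphi(G).
\]
\end{lem}

\begin{proof}
Put $G_i=G\cap Y_i$, $u_i=\dim G_i/G_{i-1}$ and $w_i=\dim Y_i/Y_{i-1}$. Submodularity and the choice of $\theta_i$ give
\[
\varphi(G_i)-\varphi(G_{i-1})\ge\varphi(G_i+Y_{i-1})-\varphi(Y_{i-1})\ge\theta_iu_i.
\]
Let $\mu_i=\mu(Y_i,G)$, so that $\mu_0=0$ and $\mu_i-\mu_{i-1}=2u_i-w_i$. Since $\mu_N\ge t$, there is a least $j$ with $\mu_j\ge t$. Then $\mu_j>\mu_i$ for all $i<j$. Using $\varphi(Y_j)=\sum_{i\le j}\theta_iw_i$ and summation by parts, we get
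\begin{align*}
2\varphi(G)-\varphi(Y_j)&\ge\sum_{i=1}^j\theta_i(\mu_i-\mu_{i-1})\\
&=\theta_1\mu_j+\sum_{i=2}^j(\theta_i-\theta_{i-1})(\mu_j-\mu_{i-1}),
\end{align*}
which is positive.
\end{proof}

\subsection{Lifting the received space}

The following is a special case of Kronecker's normal form for matrix pencils.

\begin{lem}\label{lem:kron}
Every proper subspace $Z<L$ has a basis consisting of strings $z_i,\xi z_i,\dots,\xi^{n_i-1}z_i$ whose non-final members span $Z':=Z\cap\xi^{-1}Z$. It can be computed in polynomial time.
\end{lem}

\begin{proof}
Use induction on $\dim Z$. If $Z\ne0$ then $Z'\ne Z$, since otherwise $Z$ would be an ideal of the field $L$. Take such a basis of $Z'$, with string lengths $n_i'$, and extend each string by $\xi^{n_i'}z_i\in Z$.

The new elements are independent modulo $Z'$. Indeed, if $\sum c_i\xi^{n_i'}z_i\in Z'$, then $\sum c_i\xi^{n_i'-1}z_i\in Z'\cap\xi^{-1}Z'$, and so all $c_i$ vanish. Complete to a basis of $Z$ with strings of length one.
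\end{proof}

Each $z\in Z$ is uniquely of the form $\sum_i\pi_i(z)(\xi)\,z_i$ with $\pi_i(z)\in\PP_{n_i}$. For $z\in Z'$ we have $\pi_i(\xi z)=x\pi_i(z)$. If $Z=Y\PP_s$, it follows that
\begin{equation}\label{eq:equiv}
\pi_i(vy)=v\,\pi_i(y)\ \text{ in }\F_q[x]\qquad(y\in Y,\ v\in\PP_s).
\end{equation}

\begin{algorithm}
\caption{Decoder for the lifted code $\Cvs$}\label{alg}
\begin{algorithmic}[1]
\REQUIRE received space $\Rvs\le L$
\STATE compute the chain $Y_1<\dots<Y_N$
\FOR{each $j$ with $\varphi(Y_j)\le4s-3$}
\STATE compute the maps $\pi_i$ for $Z=Y_j\PP_s$
\FOR{each $i$ and each $\nu\in\{0,1,2,3\}$}
\STATE set $Y':=\{y\in Y_j\mid P^\nu\text{ divides }\pi_i(y)\}$
\STATE set $\pi(y):=\pi_i(y)/P^\nu\bmod P$ for $y\in Y'$
\STATE decode $\pi(Y')$ in $\mathcal D$ to $\beta\Vvs$, $\Vvs\in\mathcal T$
\STATE set $Y'':=\pi^{-1}(\beta\Vvs)$, and let $\psi(y)\in\tilde\Vvs$ be the lift of $\beta^{-1}\pi(y)$
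\STATE decode $\{(\psi(y),y)\mid y\in Y''\}\le L^2$ to a line $\{(z,\alpha z)\mid z\in L\}$ by Corollary~\ref{co:line}
\STATE if $\alpha\neq0$ and $\mu(\Rvs,\alpha\tilde\Vvs)\ge t$, return $\alpha$ and $\tilde\Vvs$
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

A branch of Algorithm~\ref{alg} in which a subroutine fails is skipped.

\begin{thm}\label{thm:transfer}
Let $2\le t\le k$ and $n\ge4s-2$. If $\mathcal D\subseteq\Gr(k,s)$ is $t$-decodable, then so is $\Cvs\subseteq\Gr(k,n)$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:lift} gives the first two conditions. Algorithm~\ref{alg} has $\mathcal O(n^2)$ branches, each running in polynomial time. At most one codeword has margin at least $t$, so any output is correct. We show that some branch succeeds.

Let $\mu(\Rvs,\alpha\tilde\Vvs)\ge t$ and $G=\Rvs\cap\alpha\tilde\Vvs$. Then $G\PP_s\le\alpha\PP_{2s-1}$, so $\varphi(G)\le2s-1$. Lemma~\ref{lem:majority} gives $j$ with $\mu(Y_j,G)\ge t$ and $\varphi(Y_j)\le4s-3<n$. Thus Lemma~\ref{lem:kron} applies to $Z=Y_j\PP_s$.

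Put $G'=G\cap Y_j$, which is nonzero. For $y=\alpha v$ and $y'=\alpha v'$ in $G'$ we have $v'y=vy'$ in $L$. By \eqref{eq:equiv}, $v'\pi_i(y)=v\pi_i(y')$ in $\F_q[x]$. Hence there are $c_i\in\F_q(x)$ with
\[
\pi_i(\alpha v)=c_iv\qquad\text{for all }\alpha v\in G'.
\]
The $\pi_i$ have no common kernel, so we may choose $i$ with $c_i\ne0$.

Nonzero elements of $\PP_s$ are prime to $P$, and $\pi_i$ takes values in polynomials of degree less than $4s$. So the $P$-adic valuation $\nu$ of $c_i$ lies in $\{0,1,2,3\}$. In the branch $(j,i,\nu)$ we have $G'\le Y'$ and
\[
\pi(\alpha v)=\beta_0\bar v\quad(\alpha v\in G'),\qquad\beta_0=c_i/P^\nu\bmod P\in F^*.
\]
Thus $\pi$ maps $G'$ injectively into $\beta_0\Vvs$, and $\mu(\pi(Y'),\beta_0\Vvs)\ge t$. Line 7 therefore returns $\Vvs$ and some $\beta\in\beta_0\F_q^*$.

Now $G'\le Y''\le Y_j$, and $y=\alpha'\psi(y)$ on $G'$, where $\alpha'=\alpha\beta/\beta_0\in\alpha\F_q^*$. So the space in line 9 has margin at least $t$ for the line of slope $\alpha'$. This slope is found, and $\alpha'\tilde\Vvs=\alpha\tilde\Vvs$ is returned.
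\end{proof}

\begin{thm}\label{thm:main}
Let $q$ be a prime power and $k\ge3$.
\begin{enumerate}
\item Let $n\ge8k-2$ if $q\ge3$, and $n\ge12k-2$ if $q=2$. There is an explicit Singer orbit in $\Gr(k,n)$ of size $(q^n-1)/(q-1)$ and minimum distance $2k-2$. Every received space at distance at most $k-2$ from a codeword can be decoded in deterministic polynomial time.
\item Let $n\ge16k-2$ and $2\le t\le k$, with $t$ odd if $q=2$. Put $s=2\lfloor(n+2)/8\rfloor$. There is an explicit $t$-decodable cyclic code in $\Gr(k,n)$ of size at least
\[
q^{\,n+(t-1)s-tk}/(2q).
\]
\end{enumerate}
\end{thm}

\begin{proof}
For the first part apply Theorem~\ref{thm:transfer} to an orbit in $\Bvs_2$ with $s=2k$, or to the orbit of Proposition~\ref{prop:cubic} with $s=3k$. The distance cannot exceed $2k-2$, since $\tilde\Vvs$ meets $(v/v')\tilde\Vvs$ for independent $v,v'\in\tilde\Vvs$.

For the second part, $s$ is even and $4k\le s\le(n+2)/4$. Lift the code of Theorem~\ref{thm:even} of length $s$. This multiplies the size by $(q^n-1)/(q^s-1)\ge q^{n-s}$.
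\end{proof}

Fix $0<\kappa<1/16$ and $0<\delta<1$, and let $k\sim\kappa n$. For every $q$, the second part gives codes of all large lengths with relative distance $d/2k\to\delta$ and rate $\log_q|\Cvs|/(nk)\ge(1-\delta)(1/4-\kappa)-o(1)$. These codes are asymptotically good.

\begin{ex}
For $q=3$, $n=101$ and $k=12$ we obtain an orbit with $(3^{101}-1)/2$ words and distance $22$. Algorithm~\ref{alg} corrects any $10$ errors and erasures by passing to $\F_{3^{24}}$.
\end{ex}

\begin{rem}
Without the decoder, Proposition~\ref{prop:lift} gives explicit optimal orbits for all $n\ge4k-1$ when $q\ge3$. This covers the range in which \cite{RRT} proves existence for all $n$.
\end{rem}

\section{Complexity for Arbitrary Orbits}\label{sec:hard}

The decoders above use the structure of our codes. For general orbits the situation is different.

\begin{thm}\label{thm:hard}
The following hold for every fixed $q$, even if $n$ is required to be prime.
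\begin{enumerate}
\item Deciding whether the orbit of a given $\Uvs\le\F_{q^n}$ is optimal is coNP-complete.
\item Given $\Rvs$ and a Sidon space $\Uvs$, deciding whether $\dim(\Rvs\cap\alpha\Uvs)\ge2$ for some $\alpha$ is NP-complete. Hence finding a nearest codeword is NP-hard.
\end{enumerate}
\end{thm}

\begin{proof}
Membership in the two classes is clear. We reduce from a form of MinRank (cf.\ \cite{BFS}): does a given space $C$ of bilinear forms in the variables $X_i,Y_j$ contain a nonzero product $\ell(X)\ell'(Y)$?

This problem is NP-hard. Encode a NAND circuit by the equations $z_i^2=z_0z_i$, by $z_0z_c=z_0^2-z_az_b$ for each gate, and by $z_0z_{\rm out}=z_0^2$. A nonzero solution exists exactly when the circuit is satisfiable. Let $C$ consist of the symmetric matrices that satisfy these equations with each $z_iz_j$ read as a matrix entry. Its members of rank one are the multiples of $zz^T$ for nonzero solutions $z$.

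Introduce further variables $Y_j'$. Assign positive integers to all variables so that the sums of at most four of them, with repetitions allowed, are distinct. The greedy choice gives integers of polynomial size. Take a prime $n$ larger than all these sums, and replace each variable by the corresponding power of $\xi$. This substitution is injective on polynomials of degree at most four, so all identities below can be tested in the polynomial ring.

For the first part take $\Uvs=\langle1,X_i,Y_j\rangle+C$. If $\ell\ell'\in C$, then $1\cdot(\ell\ell')=\ell\cdot\ell'$ shows that $\Uvs$ is not Sidon. Otherwise every nonconstant element of $\Uvs$ is irreducible, since a factorization would factor its leading form. Unique factorization then shows that $\Uvs$ is Sidon.

For the second part take the Sidon space $\Uvs=\langle Y_j,Y_j'\rangle$ and
\[
\Rvs=\{M(X,Y)+M'(X,Y')\mid M,M'\in C\}.
\]
If $\ell\ell'\in C$, then $\alpha=\ell(X)$ gives an intersection of dimension at least two. Conversely, such an intersection gives $r_1u_2=r_2u_1$ with nonzero $r_i\in\Rvs$ and independent $u_i\in\Uvs$. Then $u_1$ divides $r_1$, so $r_1=\ell(X)u_1$. A nonzero $Y$-part or $Y'$-part of $u_1$ now yields a product in $C$.
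\end{proof}

\section{Conclusions}

We showed that optimal cyclic orbit codes with $k$ linear in $n$ can be written down and decoded in polynomial time in every length. The key step transfers any decodable cyclic code to all lengths at least four times as large. For even length, within the range of Theorem~\ref{thm:even}, cyclic codes match the codes of K\"otter and Kschischang up to a factor $2q$ in size and have polynomial-time decoders for the same radius.

Several questions remain. For prime $n$ and $q\ge3$ our decoder needs $n\ge8k-2$, although the codes exist from $n=4k-1$ on. Our results do not decide the existence conjecture of \cite{TMBR} for prime $n$ between $2k$ and $4k-1$. When $t$ is large and $k$ is small compared with $n$, the rate in Theorem~\ref{thm:main} is only about a quarter of the Singleton bound. Finally, Theorem~\ref{thm:hard} concerns received spaces far from the code. We do not know the complexity of decoding an arbitrary optimal orbit within half its minimum distance.

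\begin{thebibliography}{99}
\bibitem{BEGR} E.~Ben-Sasson, T.~Etzion, A.~Gabizon, and N.~Raviv. Subspace polynomials and cyclic subspace codes. \emph{IEEE Trans. Inf. Theory}, 62:1157--1165, 2016.
\bibitem{Ber} E.~R. Berlekamp. Factoring polynomials over large finite fields. \emph{Math. Comp.}, 24:713--735, 1970.
\bibitem{BFS} J.~F. Buss, G.~S. Frandsen, and J.~O. Shallit. The computational complexity of some problems of linear algebra. \emph{J. Comput. System Sci.}, 58:572--596, 1999.
\bibitem{CGPZ} C.~Castello, H.~Gluesing-Luerssen, O.~Polverino, and F.~Zullo. Quasi-optimal cyclic orbit codes. arXiv:2501.03802, 2025.
\bibitem{CS} C.~Castello and P.~Santonastaso. Asymptotically optimal cyclic subspace codes. arXiv:2507.09290, 2025.
\bibitem{Cheng} C.-Y. Cheng. A deterministic algorithm for Harder--Narasimhan filtrations for representations of acyclic quivers. arXiv:2111.06428, 2021.
\bibitem{CK} C.~Chindris and D.~Kline. Simultaneous robust subspace recovery and semi-stability of quiver representations. \emph{J. Algebra}, 577:210--236, 2021.
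\bibitem{EKW} A.~Elsenhans, A.~Kohnert, and A.~Wassermann. Construction of codes for network coding. In \emph{Proc. MTNS}, pages 1811--1814, 2010.
\bibitem{EV} T.~Etzion and A.~Vardy. Error-correcting codes in projective space. \emph{IEEE Trans. Inf. Theory}, 57:1165--1173, 2011.
\bibitem{FLP} E.~Franch, C.~Li, and A.~Piccirillo. Decoding Desarguesian spread codes beyond half minimum distance. arXiv:2607.16890, 2026.
\bibitem{LRPC} P.~Gaborit, G.~Murat, O.~Ruatta, and G.~Z\'emor. Low rank parity check codes and their application to cryptography. In \emph{Proc. WCC}, 2013.
\bibitem{GMR} E.~Gorla, F.~Manganiello, and J.~Rosenthal. An algebraic approach for decoding spread codes. \emph{Adv. Math. Commun.}, 6:443--466, 2012.
\bibitem{GQ} R.~Gow and R.~Quinlan. Galois theory and linear algebra. \emph{Linear Algebra Appl.}, 430:1778--1789, 2009.
\bibitem{IQS} G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam. Constructive non-commutative rank computation is in deterministic polynomial time. \emph{Comput. Complexity}, 27:561--593, 2018.
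\bibitem{KoKu} A.~Kohnert and S.~Kurz. Construction of large constant dimension codes with a prescribed minimum distance. In \emph{LNCS} 5393, pages 31--42, 2008.
\bibitem{KK} R.~K\"otter and F.~R. Kschischang. Coding for errors and erasures in random network coding. \emph{IEEE Trans. Inf. Theory}, 54:3579--3591, 2008.
\bibitem{Ore} O.~Ore. Theory of non-commutative polynomials. \emph{Ann. of Math.}, 34:480--508, 1933.
\bibitem{RRT} R.~M. Roth, N.~Raviv, and I.~Tamo. Construction of Sidon spaces with applications to coding. \emph{IEEE Trans. Inf. Theory}, 64:4412--4422, 2018.
\bibitem{She} J.~Sheekey. A new family of linear maximum rank distance codes. \emph{Adv. Math. Commun.}, 10:475--488, 2016.
\bibitem{Sh90} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.}, 54:435--447, 1990.
\bibitem{Sh92} V.~Shoup. Searching for primitive roots in finite fields. \emph{Math. Comp.}, 58:369--380, 1992.
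\bibitem{TMBR} A.-L. Trautmann, F.~Manganiello, M.~Braun, and J.~Rosenthal. Cyclic orbit codes. \emph{IEEE Trans. Inf. Theory}, 59:7386--7404, 2013.
\end{thebibliography}
\end{document}
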